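\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks[1]

\begin{document}

\title[Sharp stability of the reverse Cheeger inequality]
{Sharp stability of the generalized reverse Cheeger inequality and its extension to arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_p$ be the first Dirichlet eigenvalue of the $p$-Laplacian. Parini conjectured, and Della Pietra recently proved, that $\lambda_p^{1/p}/\lambda_q^{1/q}<\pi_p/\pi_q$ on bounded convex sets whenever $q<p$. We solve the stability problem for this inequality for all $1\leq q<p\leq\infty$. The deficit controls the flatness of the set with the optimal exponent $\min\{2,2q-1\}$, with a logarithmic correction at $q=3/2$, and with an explicit constant independent of the dimension. The main step is a new inequality that holds on every open set and is an equality for slabs: the $q$-eigenvalue of a set bounds the $p$-eigenvalue of an explicit neighbourhood of that set. The method also extends Della Pietra's theorem to smooth mean convex domains.
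\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dirichlet $p$-Laplacian and the Cheeger inequality}

Let $n\geq2$, $1\leq p<\infty$ and let $\Omega\subset\R^n$ be a nonempty open set. The first Dirichlet eigenvalue of the $p$-Laplacian on $\Omega$ is
\begin{align}\label{eq eigenvalue}
\lambda_p(\Omega):=\inf_{v\in C_0^\infty(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla v|^pdx}{\int_\Omega|v|^pdx}.
\end{align}
The subscript always refers to the exponent. Thus $\lambda_2(\Omega)$ is the first eigenvalue of the Laplacian, and $h(\Omega):=\lambda_1(\Omega)$ is the Cheeger constant. For an interval of length one, $\lambda_p^{1/p}$ equals
\begin{align*}
\pi_p:=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)},\qquad \pi_1:=2,\qquad \pi_\infty:=2.
\end{align*}
We work with the normalized quantities
\begin{align*}
\Lambda_p(\Omega):=\frac{2}{\pi_p}\lambda_p(\Omega)^{1/p},
\qquad \Lambda_\infty(\Omega):=\frac1{r_\Omega},
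\end{align*}
where $r_\Omega$ is the inradius. The slab $(-R,R)\times\R^{n-1}$ has $\Lambda_p=1/R$ for every $p$.

The inequality $\lambda_2\geq h^2/4$ of Cheeger \cite{Che70} compares two of these eigenvalues. More generally, $p\lambda_p^{1/p}$ is nondecreasing in $p$ on every open set \cite{Lin93}. Bounds in the opposite direction are more delicate. If $q<p$ and $q\leq n$, the ratio $\Lambda_p/\Lambda_q$ is unbounded among open sets, since one can remove sets of zero $q$-capacity and positive $p$-capacity (see \cite{BBP23}).

\subsection{The reverse Cheeger inequality}

Denote by $\mathcal C_n$ the class of nonempty bounded open convex subsets of $\R^n$. For $\Omega\in\mathcal C_n$ and $1<p<\infty$, one has
\begin{align}\label{eq endpoints}
\Lambda_\infty(\Omega)\leq\Lambda_p(\Omega)\leq\Lambda_1(\Omega).
\end{align}
The first inequality is due to Hersch \cite{Her60} and Protter \cite{Pro81} for $p=2$, and to Kajikiya \cite{Kaj15} in general. The second is a Dirichlet counterpart of Buser's inequality \cite{Bus82}. Parini \cite{Par17} deduced it for $p=n=2$ from an estimate of P\'olya \cite{Pol60}, and Brasco \cite{Bra20} proved it for all $p$ and $n$.

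Parini also conjectured, in the plane, that
\begin{align}\label{eq DP}
\Lambda_p(\Omega)<\Lambda_q(\Omega)\qquad\text{for }q<p\text{ and }\Omega\in\mathcal C_n.
\end{align}
Briani, Buttazzo and Prinari \cite{BBP23} studied the ratio $\Lambda_p/\Lambda_q$ in every dimension, and Della Pietra \cite{DP26} recently proved \eqref{eq DP}. Sequences along which the ratio tends to one were investigated by Cont, Leonardi and Saracco \cite{CLS26} for $(p,q)=(2,1)$ and then characterized by Saracco \cite{Sar26}. The paper \cite{CLS26} also extends the case $(p,q)=(2,1)$ to a class of nonconvex sets.

\subsection{Stability and the role of convexity}

The natural deficit for \eqref{eq DP} is
\begin{align*}
\delta_{p,q}(\Omega):=1-\frac{\Lambda_p(\Omega)}{\Lambda_q(\Omega)}.
\end{align*}
To measure how far $\Omega$ is from a slab, we set
\begin{align}\label{eq flatness}
w_\Omega:=\min_{\Pi,\,x_0}\ \sup_{x\in\Omega}|\Pi(x-x_0)|,
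\qquad \varepsilon_\Omega:=\frac{r_\Omega}{w_\Omega}\in(0,1],
\end{align}
where $x_0\in\R^n$ and $\Pi$ ranges over the orthogonal projections of rank two. In the plane, $w_\Omega$ is the circumradius. In general $\varepsilon_\Omega\geq r_\Omega/\mathrm{diam}(\Omega)$. For $\Omega\in\mathcal C_n$, the number $\varepsilon_\Omega$ agrees, up to a factor $n$, with the ratio of the two shortest axes of the John ellipsoid.

The results above lead to two questions which, to our knowledge, have not been answered.

\begin{problem}\label{problem stability}
For $1\leq q<p\leq\infty$, what is the optimal rate at which $\delta_{p,q}(\Omega)$ controls $\varepsilon_\Omega$ on $\mathcal C_n$?
\end{problem}

\begin{problem}\label{problem convexity}
What remains of \eqref{eq DP} when $\Omega$ is not convex?
\end{problem}

Some information on Problem \ref{problem stability} is available for special exponents or special sets. For $(p,q)=(\infty,2)$, a remainder quadratic in $r_\Omega/\mathrm{diam}(\Omega)$ follows from the work of M\'endez-Hern\'andez \cite{Men02}. For cylinders of large length $L$, the $q$-eigenvalue exceeds that of the cross-section by $O(L^{-\min\{2,q\}})$ \cite[Lemma 2.4]{BBP23}. Pratelli and Saracco \cite{PS24} showed that this order is exact for $q=1$.

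\subsection{Main contributions}

Our constants are expressed through
\begin{align}\label{eq K}
K_p:=\left(\frac\pi2\,
\frac{\Gamma(\frac1p)\,\Gamma(2-\frac1p)}{\Gamma(\frac12+\frac1p)\,\Gamma(\frac32-\frac1p)}\right)^{1/2},
\qquad K_\infty:=\infty.
\end{align}
This function is strictly increasing, with $K_1=1$ and $K_2=\pi/2$. For the other finite exponents, $K_p^2=\frac{\pi(p-1)}{p-2}\cot\frac\pi p$.

We solve Problem \ref{problem stability} by proving that, for all $\Omega\in\mathcal C_n$ and $1\leq q<p\leq\infty$,
\begin{align}\label{eq stability intro}
\delta_{p,q}(\Omega)\geq\frac1{500q^3}\left(1-\frac{K_q}{K_p}\right)\omega_q(\varepsilon_\Omega),
\end{align}
where
\begin{align}\label{eq modulus}
\omega_q(\varepsilon):=
\begin{cases}
\varepsilon^{2q-1},&1\leq q<3/2,\\
\varepsilon^2\left(1+\log\frac1\varepsilon\right),&q=3/2,\\
\varepsilon^2,&q>3/2.
\end{cases}
\end{align}
The modulus $\omega_q$ is optimal for every $n$, $p$ and $q$. It does not depend on $p$, and its form changes at $q=3/2$, although the cylinder estimate above might suggest $q=2$.

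Our main tool answers Problem \ref{problem convexity}. For every open set $\Omega$, every $R>0$ and $1\leq q<p<\infty$, we show that
\begin{align}\label{eq universal intro}
\Lambda_q(\Omega)\leq\frac1R
\quad\Longrightarrow\quad
\Lambda_p(\Omega+B_s)\leq\frac1{R+s},
\qquad s=\left(\frac{K_p}{K_q}-1\right)R.
\end{align}
Here $B_s$ is the open ball of radius $s$ about the origin. No assumption is made on the geometry or regularity of $\Omega$, the radius $s$ does not depend on $n$, and slabs give equality. For the Laplacian and the Cheeger constant, \eqref{eq universal intro} says that, whenever $h(\Omega)>0$,
\begin{align*}
\lambda_2\left(\Omega+B_{(\pi/2-1)/h(\Omega)}\right)\leq h(\Omega)^2.
\end{align*}

On convex sets, \eqref{eq universal intro} implies that $K_p(\Lambda_p-1/r_\Omega)$ is nonincreasing in $p$. We also prove that \eqref{eq DP} itself, with no enlargement, holds on smooth mean convex domains. The results of \cite{DP26,Sar26} are not used in our proofs.

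\subsection{Strategy of the proof}

Let $u$ be the positive first eigenfunction of a smooth domain $U$. We compare two derivatives of $1/\Lambda_p(U)$. The first is the derivative in $p$, which is known to be an integral involving $u$ (see \cite{BL16}). The second is the derivative $\tau$ under outward motion of $\partial U$ with unit speed, which is given by the Hadamard formula (see \cite{GS01}). We prove that, on every smooth domain,
\begin{align}\label{eq strategy}
\partial_p\frac1{\Lambda_p}\geq\frac{K_p'}{K_p}\,\frac{1-\tau}{\Lambda_p}.
\end{align}
The right-hand side has no sign in general. However, if the domain expands at a suitable speed while $p$ increases, the terms containing $\tau$ cancel. This gives \eqref{eq universal intro}.

To prove \eqref{eq strategy}, we pass to the quotients $\partial_iu/u$. They solve a linear equation without a term of order zero, so $|\nabla u|/u$ is a subsolution. This is a ground state form of the calculation behind the inequality of Sternberg and Zumbrun \cite{SZ98}. We combine it with the eigenvalue equation, tested against $u$ times a function of $|\nabla u|/u$. Test functions of this type, the ground state times a function of a quotient by the ground state, are used by Yessirkegenov and Zhangirbayev \cite{YZ26} to prove gradient stability of the Poincar\'e inequality. Here the function is chosen by solving a first order equation, as in Stein's method (see \cite{Dob15}).

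On convex sets, \eqref{eq universal intro} reduces \eqref{eq stability intro} to the case $p=\infty$. We treat that case by the vector field method of \cite{Her60,Pro81}, adding a tangential component to the usual normal field.

\subsection{Structure of the paper}

Section \ref{sec prelim} collects the known facts that we need and a one-dimensional proposition. The results are stated in Section \ref{sec main} and proved in Section \ref{sec proofs}.

\section{Preliminary results}\label{sec prelim}

By \eqref{eq eigenvalue}, $\Lambda_p$ is nonincreasing under inclusion and homogeneous of degree $-1$ under dilations. Since the Rayleigh quotient of a fixed test function is continuous in the exponent,
\begin{align}\label{eq usc}
\limsup_{q\downarrow1}\Lambda_q(\Omega)\leq\Lambda_1(\Omega).
\end{align}
For bounded $\Omega$, one has $\Lambda_p(\Omega)\to\Lambda_\infty(\Omega)$ as $p\to\infty$ \cite{JLM99}. We also have
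\begin{align}\label{eq pi bounds}
2\leq\pi_p\leq2(p+1)^{1/p}\leq4.
\end{align}
The first bound follows from $|v|\leq\frac12\int_0^1|v'|dx$, and the second from testing with $\min\{x,1-x\}$.

By a \emph{smooth domain} we mean a bounded connected open set with $C^\infty$ boundary. Its mean curvature $H$ is the sum of the principal curvatures, with the sign that is positive for a ball.

\begin{thm}[{\cite{Lie88,Vaz84}, \cite[Theorem 9]{BL16}}]\label{thm regularity}
Let $U$ be a smooth domain and $1<p<\infty$. The Rayleigh quotient has a positive minimizer $u\in W_0^{1,p}(U)$, which is a weak solution of
\begin{align}\label{eq pde}
-\dv(|\nabla u|^{p-2}\nabla u)=\lambda_p(U)u^{p-1}.
\end{align}
It belongs to $C^{1,\gamma}(\overline U)$ for some $\gamma>0$, and $\nabla u\neq0$ on $\partial U$. Moreover, $p\mapsto\lambda_p(U)$ is of class $C^1$ on $(1,\infty)$.
\end{thm}

In particular, $u$ is comparable to $\dist(\cdot,\partial U)$. By Schauder theory, $u$ is $C^\infty$ in $U\cap\{\nabla u\neq0\}$, and it is $C^2$ up to the boundary in a neighbourhood of $\partial U$.

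\begin{thm}[{\cite{Kaj15}, \cite[Theorem 1.2]{Bra18}}]\label{thm HP}
If $\Omega\in\mathcal C_n$ and $1<p<\infty$, then $\Lambda_p(\Omega)\geq1/r_\Omega$.
\end{thm}

We now introduce some functions of one variable. Fix $1<p<\infty$, put $m:=p-1$ and $\alpha:=1/p$, and define, for $x>0$,
\begin{align}\label{eq sigma}
\sigma(x):=px(1+x),\qquad e(x):=x^{\alpha-1}(1+x),
\qquad\text{so that}\qquad \frac{e'}{e}=\frac{x-m}{\sigma}.
\end{align}
For $i=1,2$, consider the probability densities on $(0,\infty)$
\begin{align*}
f_i(x):=\frac{c_i}{\sigma(x)e(x)^i}=\frac{c_i}{p}\,\frac{x^{i-i\alpha-1}}{(1+x)^{i+1}},
\qquad c_i:=\frac{p}{\mathrm B(i-i\alpha,1+i\alpha)},
\end{align*}
where $\mathrm B$ is the beta function. Note that $c_1=p^2\sin(\pi/p)/\pi$. Finally, set
\begin{align*}
I_i:=\int_0^\infty x\log x\,f_i(x)\,dx,
\qquad \mathcal Sj:=\tfrac12\sigma j'-(x-m)j.
\end{align*}
We call $G\in C([0,\infty))\cap C^\infty((0,\infty))$ \emph{admissible} if it is concave, $G(x)=O(x\log x)$ as $x\to\infty$, and $\int_0^\infty Gf_2\,dx\geq0$. The two examples that we need are $G=1$ and $G=I_2-x\log x$.

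\begin{prop}\label{prop 1d}
Let $1<p<\infty$.

\textup{(i)} We have
\begin{align}\label{eq moments}
\frac{d}{dp}\log\pi_p=\frac{I_1}{p^2m}-\frac{\log m}{p^2}-\frac1p,
\qquad \frac{K_p'}{K_p}=\frac{I_1-I_2}{p^2m}>0.
\end{align}

\textup{(ii)} If $G$ is admissible, then
\begin{align}\label{eq j}
j(x):=\frac{2e(x)^2}{c_2}\int_0^xGf_2\,dy
\end{align}
is nondecreasing and solves $\mathcal Sj=G$. As $x\to0$, we have $j(x)\to G(0)/m$ and $\sigma(x)j'(x)\to0$.
\end{prop}

Part (ii) is a fact of a kind familiar from Stein's method \cite{Dob15}. Its short proof is included in Section \ref{sec proofs}.

\section{Main results}\label{sec main}

We begin with the inequality for arbitrary open sets.

\begin{thm}\label{thm universal}
Let $1\leq q<p<\infty$ and $R>0$, and let $\Omega\subset\R^n$ be a nonempty open set with $\Lambda_q(\Omega)\leq1/R$. Then
\begin{align}\label{eq universal}
\Lambda_p(\Omega+B_s)\leq\frac1{R+s},
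\qquad\text{where }s:=\left(\frac{K_p}{K_q}-1\right)R.
\end{align}
Equality holds for $\Omega=(-R,R)\times\R^{n-1}$.
\end{thm}

When a set contains a neighbourhood of a smaller copy of itself, Theorem \ref{thm universal} compares two eigenvalues of that same set.

\begin{cor}\label{cor star}
Let $1\leq q<p<\infty$ and let $\Omega$ be a bounded open set which is star-shaped with respect to every point of an open ball of radius $\rho$. Then
\begin{align}\label{eq star}
K_p\left(\Lambda_p(\Omega)-\frac1\rho\right)\leq K_q\left(\Lambda_q(\Omega)-\frac1\rho\right).
\end{align}
In particular, every $\Omega\in\mathcal C_n$ satisfies
\begin{align}\label{eq two sided}
\left(1-\frac{K_q}{K_p}\right)\delta_{\infty,q}(\Omega)\leq\delta_{p,q}(\Omega)\leq\delta_{\infty,q}(\Omega).
\end{align}
\end{cor}

Thus the deficit in \eqref{eq DP} is comparable to the deficit in the inradius bound, uniformly in the dimension. The next theorem bounds both from below in geometric terms.

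\begin{thm}\label{thm stability}
Let $n\geq2$, $1\leq q<p\leq\infty$ and $\Omega\in\mathcal C_n$. With $\varepsilon_\Omega$ and $\omega_q$ as in \eqref{eq flatness} and \eqref{eq modulus},
\begin{align}\label{eq stability}
\delta_{p,q}(\Omega)\geq\frac1{500q^3}\left(1-\frac{K_q}{K_p}\right)\omega_q(\varepsilon_\Omega).
\end{align}
The modulus is optimal: the boxes $\Omega_L:=(-1,1)\times(-L,L)^{n-1}$, $L\geq1$, satisfy
\begin{align}\label{eq optimality}
\frac1{2L}\leq\varepsilon_{\Omega_L}\leq\frac1L,
\qquad \delta_{p,q}(\Omega_L)\leq C(n,q)\,\omega_q(\varepsilon_{\Omega_L}).
\end{align}
\end{thm}

\begin{rem}
We do not claim that the constant in \eqref{eq stability} is the best one, or that $s$ is the smallest radius for which \eqref{eq universal} holds. In the classical case there is little room for improvement in \eqref{eq star}. For $(p,q)=(2,1)$ and $\Omega\in\mathcal C_n$, it reads
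\begin{align*}
\sqrt{\lambda_2(\Omega)}-\frac{\pi}{2r_\Omega}\leq h(\Omega)-\frac1{r_\Omega},
\end{align*}
and for the unit disc the two sides are $0.83\ldots$ and $1$.
\end{rem}

Our last result shows that mean convexity suffices for \eqref{eq DP}.

\begin{thm}\label{thm mean convex}
Let $n\geq2$ and let $\Omega\subset\R^n$ be a smooth domain with $H\geq0$ on $\partial\Omega$. Then $p\mapsto\Lambda_p(\Omega)$ is strictly decreasing on $[1,\infty]$.
\end{thm}

\section{Proofs}\label{sec proofs}

We first prove Proposition \ref{prop 1d}. Two further propositions then give the differential inequality \eqref{eq strategy}, after which we prove the results of Section \ref{sec main} in order.

\begin{proof}[\textbf{Proof of Proposition \ref{prop 1d}}]
\textbf{(i)} Let $\psi:=\Gamma'/\Gamma$. For $t$ near $1$,
\begin{align*}
\int_0^\infty x^tf_i\,dx=\frac{\Gamma(i-i\alpha+t)\,\Gamma(1+i\alpha-t)}{\Gamma(i-i\alpha)\,\Gamma(1+i\alpha)}.
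\end{align*}
Taking $t=1$ shows that both densities have mean $m$. Differentiating at $t=1$ gives
\begin{align*}
I_i=m\left(\psi(i+1-i\alpha)-\psi(i\alpha)\right).
\end{align*}
By the reflection formula, $I_1=p+m\pi\cot(\pi/p)$. The first identity in \eqref{eq moments} now follows by differentiating the formula for $\pi_p$. The duplication formula $2\psi(2y)=\psi(y)+\psi(y+\frac12)+2\log2$ gives
\begin{align*}
\frac{I_1-I_2}{p^2m}
=\frac{\alpha^2}{2}\Big(\psi(2-\alpha)-\psi(\tfrac32-\alpha)+\psi(\tfrac12+\alpha)-\psi(\alpha)\Big).
\end{align*}
By \eqref{eq K}, the right-hand side equals $K_p'/K_p$. It is positive because $\psi$ is strictly increasing.

\smallskip
\textbf{(ii)} Put $N:=c_2/(2e^2)=\sigma f_2/2$. By \eqref{eq sigma}, $N'=(m-x)f_2$, and $N(0+)=0$. Since $(Nj)'=Gf_2$, we get $\mathcal Sj=G$. L'H\^opital's rule gives $j(0+)=G(0)/m$, and hence $\sigma j'=2G+2(x-m)j\to0$ as $x\to0$.

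Fix $x>0$ and set
\begin{align*}
a:=\int_0^x(x-y)f_2\,dy=N(x)+(x-m)\int_0^xf_2\,dy,
\qquad b:=\int_x^\infty(y-x)f_2\,dy.
\end{align*}
Both numbers are positive, and $a-b=x-m$. Therefore, at the point $x$,
\begin{align*}
\tfrac12\sigma Nj'=G(x)N(x)+(x-m)\int_0^xGf_2\,dy
=a\int_0^\infty Gf_2\,dy+\mathcal L(G),
\end{align*}
where
\begin{align*}
\mathcal L(G):=G(x)N(x)-b\int_0^xGf_2\,dy-a\int_x^\infty Gf_2\,dy.
\end{align*}
The linear functional $\mathcal L$ vanishes on the functions $1$ and $y\mapsto y-x$. So it does not change when we subtract from $G$ its tangent line at $x$. The resulting function is nonpositive and vanishes at $x$, whence $\mathcal L(G)\geq0$. Thus $j'(x)\geq0$.
\end{proof}

In the next two propositions, $U$ is a smooth domain with outward normal $\mathbf n$, the exponent $p$ lies in $(1,\infty)$, $\lambda:=\lambda_p(U)$, and $u$ is the positive first eigenfunction with $\int_Uu^pdx=1$. We write
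\begin{align}\label{eq X tau}
R_p:=\frac1{\Lambda_p},\qquad
X:=\frac m\lambda\,\frac{|\nabla u|^p}{u^p},\qquad
\tau:=\frac{mR_p(U)}{p\lambda}\int_{\partial U}|\nabla u|^pdS>0.
\end{align}

\begin{prop}\label{prop key}
There is $c=c(p,\lambda)>0$ such that every admissible $G$ satisfies
\begin{align}\label{eq key}
\int_UG(X)u^pdx\geq\tau\int_0^\infty Gf_1\,dx
+c\left(\int_0^\infty Gf_2\,dx\right)\int_{\partial U}H|\nabla u|^pdS.
\end{align}
\end{prop}

\begin{proof}
The number $\tau$ and the distribution of $X$ under $u^pdx$ are invariant under dilations. We may therefore assume that $\lambda=m$. Then
\begin{align*}
X=z^p,\qquad z:=\frac{|\nabla u|}u,\qquad \tau=\frac1{c_1}\int_{\partial U}|\nabla u|^pdS.
\end{align*}

\noindent\textbf{(i) A subsolution.} On the open set $U_0:=U\cap\{\nabla u\neq0\}$, define
\begin{align*}
\nu:=\frac{\nabla u}{|\nabla u|},\qquad
A:=|\nabla u|^{p-2}\left(\mathrm{Id}+(p-2)\nu\otimes\nu\right),\qquad
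V:=u^2A\nabla z.
\end{align*}
The matrix $A$ is symmetric and positive definite. By \eqref{eq pde} and its derivatives, both $v=u$ and $v=\partial_iu$ solve $\dv(A\nabla v)=-m\lambda u^{p-2}v$ in $U_0$. Hence $y_i:=\partial_iu/u$ satisfies
\begin{align*}
\dv(u^2A\nabla y_i)=\dv(uA\nabla\partial_iu-\partial_iu\,A\nabla u)=0.
\end{align*}
Since $z=|y|$ and $y/|y|=\nu$, the chain rule yields
\begin{align}\label{eq subsolution}
\dv V=\frac{u^2}{z}\sum_{i,l=1}^n(\delta_{il}-\nu_i\nu_l)\langle A\nabla y_i,\nabla y_l\rangle\geq0.
\end{align}
Indeed, the sum is the trace of a product of two positive semidefinite matrices.

Put $T:=-z^{p-1}\partial_\nu X=-pz^{2p-2}\partial_\nu z$. From $\langle A\nabla z,\nabla z\rangle\geq m|\nabla u|^{p-2}(\partial_\nu z)^2$, we obtain
\begin{align}\label{eq coercive}
\langle\nabla X,V\rangle\geq pm\,u^pz^{2p-3}(\partial_\nu z)^2=m\,u^p\,\frac{e(X)}{\sigma(X)}\,T^2.
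\end{align}

\noindent\textbf{(ii) A divergence inequality.} Let $j$ be smooth and nondecreasing on $[0,\infty)$, and constant near $0$. Define
\begin{align*}
k(x):=\int_0^x\frac{j'}{e}\,dy,\qquad
Z:=j(X)\,u|\nabla u|^{p-2}\nabla u+\frac{k(X)}{2m}V.
\end{align*}
Near the critical set of $u$, the factor $j(X)$ is constant and $k(X)=0$, so we extend the second term by zero there. By \eqref{eq pde}, $\dv(u|\nabla u|^{p-2}\nabla u)=(X-m)u^p$ in the sense of distributions. Thus $Z$ and its distributional divergence are continuous in $U$.

Since $k\geq0$ and $j'\geq0$, the inequalities \eqref{eq subsolution} and \eqref{eq coercive} give, in $U_0$,
\begin{align*}
\dv Z\geq u^p\left((X-m)j(X)+j'(X)\left(\frac{T^2}{2\sigma(X)}-T\right)\right)\geq-u^p\,\mathcal Sj(X).
\end{align*}
The last step uses $T^2/(2\sigma)-T\geq-\sigma/2$. Near the critical set, $\dv Z=-u^p\mathcal Sj(X)$.

Next we compute the normal component of $Z$. Let $H:=-\dv\nu$ be the mean curvature of the level sets of $u$, and let $P:=|\nabla u|^p+u^p$. Then $u|\nabla u|^{p-1}=P/e(X)$. Equation \eqref{eq pde} reads $m|\nabla u|^{p-2}\partial_\nu|\nabla u|=H|\nabla u|^{p-1}-mu^{p-1}$, so
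\begin{align*}
\frac1m\langle V,\nu\rangle=u|\nabla u|^{p-2}\partial_\nu|\nabla u|-|\nabla u|^p
=P\left(\frac{H}{m\,e(X)}-1\right).
\end{align*}
For small $t>0$, the set $\{u>t\}$ has smooth boundary with outward normal $-\nu$. The divergence theorem gives
\begin{align}\label{eq level}
\int_{\{u>t\}}\mathcal Sj(X)\,u^pdx
\geq\int_{\{u=t\}}P\left(\frac{j(X)}{e(X)}-\frac{k(X)}2+\frac{k(X)}{2e(X)}\,\frac Hm\right)dS.
\end{align}

\noindent\textbf{(iii) Passage to the limit.} Now let $j$ be the function \eqref{eq j}, and define $k$ from it as above. Choose smooth functions $0\leq\chi_l\leq1$ which vanish near $0$ and equal $1$ on $[1/l,\infty)$, and put $j_l(x):=j(0)+\int_0^x\chi_lj'dy$. By Proposition \ref{prop 1d}(ii) and the boundedness of $1/e$, we have $j_l\to j$, $\sigma j_l'\to\sigma j'$ and $k_l\to k$ uniformly. As $X$ is bounded on $\{u\geq t\}$, the inequality \eqref{eq level} holds for $j$, with $\mathcal Sj=G$.

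By \eqref{eq sigma}, $(j/e-k/2)'=\mathcal Sj/(\sigma e)=Gf_1/c_1$, and $j/e-k/2$ vanishes at $0$. Together with \eqref{eq j}, this gives
\begin{align*}
\lim_{x\to\infty}\left(\frac je-\frac k2\right)=\frac1{c_1}\int_0^\infty Gf_1\,dx,
\qquad
\lim_{x\to\infty}\frac{k}{2e}=\lim_{x\to\infty}\frac j{e^2}=\frac2{c_2}\int_0^\infty Gf_2\,dx.
\end{align*}
As $t\to0$, the level sets converge to $\partial U$ in $C^2$, and $X\to\infty$ uniformly on them. Also, $|G(X)|u^p\leq C(1+|\log u|)$, which is integrable. Letting $t\to0$ in \eqref{eq level} proves \eqref{eq key}, with $c=2/(mc_2)$ in the present normalization.
\end{proof}

\begin{prop}\label{prop variation}
Let $\xi\in C_0^\infty(\R^n;\R^n)$ have flow $\Phi_t$. There is a $C^1$ function $\widetilde R(\varrho,t)$, defined near $(p,0)$, such that $\widetilde R(\varrho,t)\leq R_\varrho(\Phi_t(U))$, with equality at $(p,0)$, and
\begin{align}
\partial_\varrho\widetilde R(p,0)&\geq(1-\tau)\frac{K_p'}{K_p}R_p(U),\label{eq dp}\\
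\partial_t\widetilde R(p,0)&=\frac{mR_p(U)}{p\lambda}\int_{\partial U}|\nabla u|^p\langle\xi,\mathbf n\rangle\,dS.\label{eq dt}
\end{align}
\end{prop}

\begin{proof}
The function $u\circ\Phi_t^{-1}$ is Lipschitz and vanishes on $\partial\Phi_t(U)$. Its Rayleigh quotient with exponent $\varrho$ is
\begin{align*}
E(\varrho,t):=\frac{\int_U|(D\Phi_t)^{-\top}\nabla u|^\varrho\det D\Phi_t\,dx}{\int_Uu^\varrho\det D\Phi_t\,dx}.
\end{align*}
This is a $C^1$ function, because $u$ and $\nabla u$ are bounded. We set $\widetilde R:=\frac12\pi_\varrho E^{-1/\varrho}$. It remains to compute the two derivatives.

Testing \eqref{eq pde} with $u\log u\in W_0^{1,p}(U)$ gives
\begin{align*}
\lambda\int_Uu^p\log u\,dx=\lambda+\int_U|\nabla u|^p\log u\,dx.
\end{align*}
Consequently,
\begin{align*}
\frac{\partial_\varrho E(p,0)}{\lambda}
=\frac1\lambda\int_U|\nabla u|^p\log\frac{|\nabla u|}{u}\,dx-1
=\frac1{pm}\int_UX\log X\,u^pdx+\frac1p\log\frac\lambda m-1.
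\end{align*}
By the first identity in \eqref{eq moments},
\begin{align*}
\partial_\varrho\log\widetilde R(p,0)=\frac1{p^2m}\left(I_1-\int_UX\log X\,u^pdx\right).
\end{align*}
Apply Proposition \ref{prop key} to $G=I_2-x\log x$. Since $\int_0^\infty Gf_2\,dx=0$, the curvature term disappears, and we get
\begin{align*}
\int_UX\log X\,u^pdx\leq\tau I_1+(1-\tau)I_2.
\end{align*}
The second identity in \eqref{eq moments} now gives \eqref{eq dp}.

The identity \eqref{eq dt} is the Hadamard formula, whose proof we recall. Differentiation gives $\partial_tE(p,0)=\int_U\operatorname{tr}(\Theta D\xi)\,dx$, where
\begin{align*}
\Theta:=(|\nabla u|^p-\lambda u^p)\mathrm{Id}-p|\nabla u|^{p-2}\nabla u\otimes\nabla u.
\end{align*}
If $\xi$ is supported in $U$, this integral vanishes because $u$ is a minimizer. By linearity, we may therefore assume that $\xi$ is supported near $\partial U$. There $\Theta$ is $C^1$ and, by \eqref{eq pde}, divergence free. Hence $\partial_tE(p,0)=-m\int_{\partial U}|\nabla u|^p\langle\xi,\mathbf n\rangle dS$, which is \eqref{eq dt}.
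\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm universal}}]
\textbf{(i) Smooth expanding families.} Let $\phi\in C^\infty(\R^n)$ satisfy $|\nabla\phi|<1$ and $\phi(x)\to\infty$ as $|x|\to\infty$. Write $U_t:=\{\phi<t\}$. Suppose that $U_a\neq\emptyset$ and that $[a,b]$ contains no critical value of $\phi$. Let $\beta>0$ and $1<\varrho_0<\varrho_1<\infty$ satisfy $b-a=\beta(K_{\varrho_1}-K_{\varrho_0})$. We claim that
\begin{align}\label{eq claim}
R_{\varrho_0}(U_a)\geq\beta K_{\varrho_0}
\quad\Longrightarrow\quad
R_{\varrho_1}(U_b)\geq\beta K_{\varrho_1}.
\end{align}

Choose $\xi\in C_0^\infty(\R^n;\R^n)$ equal to $\nabla\phi/|\nabla\phi|^2$ near $\phi^{-1}([a,b])$. Its flow satisfies $\Phi_{t'-t}(U_t)=U_{t'}$ for $t,t'\in[a,b]$. Each such $U_t$ has finitely many components, all of them smooth domains, and its eigenvalue is the least of theirs. For $\varrho\in[\varrho_0,\varrho_1]$, put
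\begin{align*}
t(\varrho):=a+\beta(K_\varrho-K_{\varrho_0}),\qquad
F(\varrho):=R_\varrho(U_{t(\varrho)})-\beta K_\varrho.
\end{align*}
The function $F$ is continuous. Indeed, $\lambda_\varrho(U_t)$ is continuous in $\varrho$ by Theorem \ref{thm regularity}. Moreover, changing variables by $\Phi_{t'-t}$ shows that $\lambda_\varrho(U_{t'})/\lambda_\varrho(U_t)\to1$ as $t'\to t$, uniformly in $\varrho$.

Suppose that $F(\varrho_0)\geq0>F(\varrho_1)$, and let $\varrho<\varrho_1$ be the largest zero of $F$. Choose a component $U$ of $U_{t(\varrho)}$ with $R_\varrho(U)=\beta K_\varrho$, and apply Proposition \ref{prop variation} to $U$ with the exponent $\varrho$. On $\partial U$ we have $\langle\xi,\mathbf n\rangle=1/|\nabla\phi|>1$, so the derivative in \eqref{eq dt} is strictly larger than $\tau$. Since $\Phi_{t(\varrho')-t(\varrho)}(U)\subset U_{t(\varrho')}$ and $t'(\varrho)=\beta K_\varrho'>0$, we obtain
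\begin{align*}
\liminf_{\varrho'\downarrow\varrho}\frac{F(\varrho')}{\varrho'-\varrho}
>(1-\tau)\beta K_\varrho'+\tau\beta K_\varrho'-\beta K_\varrho'=0.
\end{align*}
This contradicts $F<0$ on $(\varrho,\varrho_1]$ and proves \eqref{eq claim}.

\smallskip
\noindent\textbf{(ii) General open sets.} Fix $0<\beta<R/K_q$. By assumption, there is a nonzero $v\in C_0^\infty(\Omega)$ with
\begin{align*}
\frac{\pi_q\|v\|_{L^q}}{2\|\nabla v\|_{L^q}}>\beta K_q.
\end{align*}
By continuity, the same inequality holds with $q$ replaced by some $q_0\in(q,p)$. In particular, $q_0>1$. Put
\begin{align*}
L:=\beta(K_p-K_{q_0})<s,\qquad d:=\dist(\cdot,\operatorname{supp}v).
\end{align*}
For small $\eta>0$, let $d_\eta$ be a mollification of $d$ at scale $\eta$, and set $\phi:=(1-\eta)d_\eta$. Then $|\nabla\phi|<1$ and $|d_\eta-d|\leq\eta$. Thus $\operatorname{supp}v\subset U_\eta$, so $R_{q_0}(U_\eta)\geq\beta K_{q_0}$. If $\eta$ is small enough, we also have
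\begin{align*}
U_{L+2\eta}\subset\left\{d<\eta+\frac{L+2\eta}{1-\eta}\right\}\subset\Omega+B_s.
\end{align*}

Since $\phi$ is proper, its regular values in $(\eta,L+2\eta)$ form an open set. By Sard's theorem, this set has measure $L+\eta$. It therefore contains intervals $[a_i,b_i]$, with $a_1<b_1<\dots<a_l<b_l$, whose total length is exactly $L$. Define $q_0<q_1<\dots<q_l=p$ by $\beta(K_{q_i}-K_{q_{i-1}})=b_i-a_i$. We apply \eqref{eq claim} on each of these intervals, and monotonicity under inclusion between them. This gives
\begin{align*}
R_p(\Omega+B_s)\geq R_p(U_{b_l})\geq\beta K_p.
\end{align*}
Letting $\beta\uparrow R/K_q$ proves \eqref{eq universal}. Finally, if $\Omega$ is a slab of half-width $R$, then $\Omega+B_s$ is a slab of half-width $R+s$, so equality holds.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor star}}]
We may assume that the ball is $B_\rho$. Then $\vartheta\Omega+B_{(1-\vartheta)\rho}\subset\Omega$ for every $\vartheta\in(0,1)$. Put $\kappa:=K_p/K_q$ and choose
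\begin{align*}
\frac1\vartheta:=1+\frac{\kappa-1}{\rho\Lambda_q(\Omega)},\qquad R:=\frac{\vartheta}{\Lambda_q(\Omega)}.
\end{align*}
Then $\Lambda_q(\vartheta\Omega)=1/R$ and $(\kappa-1)R=(1-\vartheta)\rho$. Theorem \ref{thm universal}, applied to $\vartheta\Omega$, gives
\begin{align*}
\Lambda_p(\Omega)\leq\frac1{\kappa R}=\frac{\Lambda_q(\Omega)}{\kappa}+\left(1-\frac1\kappa\right)\frac1\rho,
\end{align*}
which is \eqref{eq star}. For $\Omega\in\mathcal C_n$, take $\rho=r_\Omega$ and divide by $\Lambda_q(\Omega)$ to obtain the first inequality in \eqref{eq two sided}. The second follows from Theorem \ref{thm HP}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm stability}}]
By \eqref{eq two sided}, it suffices to prove both assertions for $p=\infty$. We will use that, on $(0,1]$, we have $\omega_q\leq1$ and the function $\omega_q(\varepsilon)/\varepsilon^2$ is nonincreasing.

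\smallskip
\noindent\textbf{(i) Reductions.} For the lower bound we may assume that $q>1$, since the case $q=1$ then follows from \eqref{eq usc}. The quantities $\Lambda_q(\Omega)$, $r_\Omega$ and $w_\Omega$ are monotone under inclusion, translation invariant and homogeneous. By approximation, we may thus assume that $\Omega$ is a polytope.

Write $r=r_\Omega$, $w=w_\Omega$ and $q'=q/(q-1)$. After a dilation and a translation, $\lambda_q(\Omega)=1$ and $|\Pi x|\leq w$ on $\Omega$ for some orthogonal projection $\Pi$ of rank two. By Theorem \ref{thm HP} and \eqref{eq pi bounds},
\begin{align*}
1\leq\frac{\pi_q}2\leq r\leq w,\qquad \delta_{\infty,q}(\Omega)=1-\frac{\pi_q}{2r}.
\end{align*}

Put $\eta:=1/w\leq1$. For $\zeta>0$, define
\begin{gather*}
Q(\zeta):=1+(q-1)\zeta^{q'},\qquad
\theta(\zeta):=\frac1{2q}\min\left\{1,\eta(2\zeta)^{1-q'}\right\},\\
g(\zeta):=\frac12\eta\zeta\theta(\zeta).
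\end{gather*}
Young's inequality gives $Q(\zeta)\geq q\zeta$, so $0\leq g\leq Q/4$. Since $\theta\leq1$, the mean value theorem gives
\begin{align}\label{eq gain}
(q-1)\zeta^{q'}\left((1+\theta^2)^{q'/2}-1\right)\leq\frac q2(2\zeta)^{q'}\theta^2\leq g(\zeta).
\end{align}

\noindent\textbf{(ii) The vector field.} We claim that
\begin{align}\label{eq inradius}
r\geq\int_0^\infty\frac{d\zeta}{Q(\zeta)-g(\zeta)}.
\end{align}
Suppose otherwise. Then $\int_0^\infty(\mu+Q-g)^{-1}d\zeta>r$ for some $\mu>0$. Hence we can define a positive $C^1$ function $\zeta(t)$ on $(0,r]$ by
\begin{align*}
\int_{\zeta(t)}^\infty\frac{dy}{\mu+Q(y)-g(y)}=t,
\qquad\text{so that}\qquad -\zeta'=\mu+Q(\zeta)-g(\zeta).
\end{align*}

Let $d_i$ be the distances to the hyperplanes containing the facets of $\Omega$, and let $\nu_i:=\nabla d_i$. Then $d:=\min_id_i$ is the distance to $\partial\Omega$. On the cell $\Omega_i:=\{x\in\Omega:d_i<d_l\text{ for all }l\neq i\}$, define
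\begin{align*}
Y=Y_i:=\zeta\Big(\nu_i-\eta\theta\big(\Pi x-\langle\Pi x,\nu_i\rangle\nu_i\big)\Big),
\qquad \zeta=\zeta(d(x)),\quad\theta=\theta(\zeta).
\end{align*}
The vector $\Pi x-\langle\Pi x,\nu_i\rangle\nu_i$ has length at most $w$ and divergence $2-|\Pi\nu_i|^2\geq1$. It is orthogonal to $\nu_i$, and therefore to the gradient of $\zeta\theta$. Consequently, almost everywhere in $\Omega_i$,
\begin{align*}
|Y|^2\leq\zeta^2(1+\theta^2),\qquad
-\dv Y\geq-\zeta'+\eta\zeta\theta=\mu+Q(\zeta)+g(\zeta).
\end{align*}
Together with \eqref{eq gain}, this yields
\begin{align}\label{eq calibration}
-\dv Y-(q-1)|Y|^{q'}\geq1+\mu.
\end{align}

On a face shared by $\Omega_i$ and $\Omega_l$, the outward normal of $\Omega_i$ is $\mathbf n_{il}=(\nu_i-\nu_l)/|\nu_i-\nu_l|$. Since $\langle\nu_i,\mathbf n_{il}\rangle=-\langle\nu_l,\mathbf n_{il}\rangle=|\nu_i-\nu_l|/2$, we have
\begin{align*}
\langle Y_i-Y_l,\mathbf n_{il}\rangle
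=\zeta\,|\nu_i-\nu_l|\left(1+\frac{\eta\theta}2\langle\Pi x,\nu_i+\nu_l\rangle\right)\geq0.
\end{align*}
Let $v\in C_0^\infty(\Omega)$. We use Young's inequality and then integrate by parts on each cell. The terms on the shared faces are nonnegative, so
\begin{align*}
\int_\Omega\left(|\nabla v|^q+(q-1)|Y|^{q'}|v|^q\right)dx
\geq\int_\Omega\langle Y,\nabla|v|^q\rangle dx
\geq-\sum_i\int_{\Omega_i}|v|^q\dv Y\,dx.
\end{align*}
By \eqref{eq calibration}, $\lambda_q(\Omega)\geq1+\mu$. This contradiction proves \eqref{eq inradius}.

\smallskip
\noindent\textbf{(iii) The lower bound.} We have $\int_0^\infty Q^{-1}d\zeta=\pi_q/2$ and $(Q-g)^{-1}\geq Q^{-1}+gQ^{-2}$. Also, $Q\leq q$ on $(0,\frac12]$. Substituting $t=2\zeta$ in \eqref{eq inradius}, we obtain
\begin{align*}
r-\frac{\pi_q}2\geq\frac{J}{16q^3},\qquad
J:=\int_0^1\min\{\eta t,\eta^2t^{2-q'}\}\,dt
=\frac{\eta^{2q-1}}2+\eta^2\int_{\eta^{q-1}}^1t^{2-q'}dt.
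\end{align*}
In all cases $J\geq\omega_q(\eta)/2$. For $q<3/2$, the first term suffices. For $q=3/2$, equality holds. For $q>3/2$, we use that the minimum is at least $\eta^2t$.

Since $\eta=\varepsilon_\Omega/r$ and $r\geq1$, we have $\omega_q(\eta)\geq\omega_q(\varepsilon_\Omega)/r^2$. If $r\leq5/2$, it follows that
\begin{align*}
\delta_{\infty,q}(\Omega)\geq\frac{\omega_q(\varepsilon_\Omega)}{32q^3r^3}\geq\frac{\omega_q(\varepsilon_\Omega)}{500q^3}.
\end{align*}
If $r>5/2$, then $\delta_{\infty,q}(\Omega)\geq1/5$ by \eqref{eq pi bounds}, and the same bound holds. This proves \eqref{eq stability}.

\smallskip
\noindent\textbf{(iv) Optimality of the modulus.} The box $\Omega_L$ has inradius $1$. Projecting onto the first two coordinates gives $w_{\Omega_L}\leq2L$. Every two-dimensional subspace contains a unit vector orthogonal to the first axis, and the width of $\Omega_L$ in that direction is at least $2L$. Hence $w_{\Omega_L}\geq L$. This proves the first part of \eqref{eq optimality} and shows that $\omega_q(1/L)\leq4\omega_q(\varepsilon_{\Omega_L})$. It remains to prove that
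\begin{align}\label{eq box}
\lambda_q(\Omega_L)\leq\left(\frac{\pi_q}2\right)^q+C\omega_q(1/L),
\end{align}
where, here and below, $C$ depends only on $n$ and $q$.

For $q=1$, approximating the characteristic function of the box gives $\lambda_1(\Omega_L)\leq1+(n-1)/L$.

For $q>1$, let $\varphi$ be the even first eigenfunction of $(-1,1)$ with $\varphi(0)=1$. Integrating its equation gives $|\varphi'(t)|^{q-1}=(\pi_q/2)^q\int_0^{|t|}\varphi^{q-1}$, which is comparable to $|t|$. For $(t,y)\in\Omega_L$, set
\begin{align*}
\chi(y):=\prod_{i=1}^{n-1}\left(1-\frac{y_i^2}{L^2}\right),\qquad v(t,y):=\varphi(t)\chi(y)^2.
\end{align*}
Then $|\nabla v|^2=a^2+b^2$, where $a=|\varphi'|\chi^2$ and $0\leq b\leq C\chi/L$. Moreover,
\begin{align*}
\int_{\Omega_L}a^q\,dt\,dy=\left(\frac{\pi_q}2\right)^q\int_{\Omega_L}v^q\,dt\,dy,
\qquad \int_{\Omega_L}v^q\,dt\,dy\geq\frac{L^{n-1}}C.
\end{align*}
If $q\geq2$, then $|\nabla v|^q-a^q\leq CL^{-2}$, and \eqref{eq box} follows. If $1<q<2$, subadditivity and concavity of the power $q/2$ give
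\begin{align*}
|\nabla v|^q-a^q\leq\min\{b^q,a^{q-2}b^2\}\leq C\min\{L^{-q},L^{-2}|t|^{2-q'}\}.
\end{align*}
Splitting the integral in $t$ at $|t|=L^{1-q}$, we conclude that
\begin{align*}
\lambda_q(\Omega_L)-\left(\frac{\pi_q}2\right)^q
\leq C\left(L^{1-2q}+L^{-2}\int_{L^{1-q}}^1t^{2-q'}dt\right)\leq C\omega_q(1/L).
\end{align*}
This proves \eqref{eq box} and completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm mean convex}}]
Fix $1<p<\infty$. At a boundary point farthest from the origin, $H>0$. Since $H\geq0$ and $\nabla u\neq0$ on $\partial\Omega$, we have $\int_{\partial\Omega}H|\nabla u|^pdS>0$. Proposition \ref{prop key} with $G=1$ therefore gives $\tau<1$.

By Theorem \ref{thm regularity}, the function $\varrho\mapsto R_\varrho(\Omega)$ is differentiable. By Proposition \ref{prop variation}, $\widetilde R(\cdot,0)$ touches it from below at $\varrho=p$. Hence
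\begin{align*}
\frac{d}{dp}R_p(\Omega)\geq(1-\tau)\frac{K_p'}{K_p}R_p(\Omega)>0.
\end{align*}
Thus $\Lambda_p(\Omega)$ is strictly decreasing on $(1,\infty)$. The endpoints are covered by \eqref{eq usc} and by the convergence $\Lambda_p(\Omega)\to\Lambda_\infty(\Omega)$.
\end{proof}

\end{document}
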